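\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\df}{\mathfrak{d}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Sign}{Sign}
\DeclareMathOperator{\dive}{div}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[Plasticity from inertial systems with wiggly energies]{Emergence of rate-independent plasticity from infinite-dimensional inertial systems with wiggly energies}
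\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rate-independent elastoplasticity is derived, in any space dimension, from a second order system whose only dissipation is linear viscosity and whose energy is wiggly in the plastic slips. Let $\rho$, $\eps$ and $\eta$ denote mass, viscosity and size of the wiggles. For wiggles of arbitrary shape, convergence to the quasistatic or dynamic elastoplastic evolution is proved when $\eta\big(\log(1/\eps)+\sqrt{\min\{\rho,\eps\}}/\eps\big)\to0$. Counterexamples in the same class of systems are built for every scaling which violates this condition. For periodic wiggles with uniformly distributed phases, convergence holds with no relation among the three parameters. The applications include crystal plasticity and the Prandtl--Reuss model with the yield criteria of von Mises and Tresca.
\end{abstract}

\maketitle

{\small
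\noindent{\bf Keywords:} rate-independent systems, wiggly energies, vanishing inertia and viscosity limit, elastoplasticity, maximal dissipation.\par
\noindent{\bf 2020 MSC:} 74C05, 74Q10, 35B25, 49J40.
}

\tableofcontents

\section{Introduction}

We investigate the singular limit of the second order system
\begin{equation}\label{main}
\begin{cases}
\rho\,\ddot u(t)+\eps\V\dot u(t)+E^*\sigma(t)=f(t),&\text{in }U^*,\\
\eps\,\dot p(t)+\psi(\cdot,p(t))=B^*\sigma(t),&\text{in }L^2(X),\\
\sigma(t)=Eu(t)-Bp(t)+g(t),&t\in[0,T].
\end{cases}
\end{equation}
The unknowns are a displacement $u$, with values in a Hilbert space $U$, and a field of scalar slips $p$ on a measure space $X$. The operators $E$, $B$, $\V$ are linear, $f$ and $g$ are loads, $\rho\ge0$ is the mass and $\eps>0$ the viscosity. The only nonlinearity is $\psi(x,\cdot)$, the derivative of a \emph{wiggly} energy, which oscillates between $-1$ and $1$ on every interval of length $\eta$. A typical instance is a Kelvin--Voigt crystal with slip systems $\mathsf m_1,\dots,\mathsf m_K$, hardening modulus $h\ge0$ and a Peierls potential:
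\begin{equation}\label{crystal}
\begin{cases}
\rho\,\ddot u-\dive\big(\eps\,\mathbb D e(\dot u)+\mathsf T\big)=f,\qquad \mathsf T=\mathbb C\big(e(u)-\sum_i p_i\mathsf m_i\big),\\
\eps\,\dot p_i+\sin(2\pi p_i/\eta)=\mathsf T:\mathsf m_i-hp_i.
\end{cases}
\end{equation}
Energies of this type underlie phase-field theories of slip \cite{KCO}. There is no yield criterion in \eqref{main}, and energy is lost through linear viscosity alone. We determine when, as $\eps,\eta\to0$, the second equation turns into the rate-independent flow rule
\begin{equation}\label{flow}
\Sign(\dot p)\ni B^*\sigma .
\end{equation}

The question joins two lines of research. The first one justifies rate-independent evolutions as slow loading limits of Newton's law, which corresponds to $\rho=\eps^2$. For convex energies we refer to \cite{DMS,GR,MPM}. Riva, Scilla and Solombrino \cite{RSS} treat $\lambda$-convex energies in infinite dimension and obtain Inertial Balanced Viscosity solutions. In these works a one-homogeneous dissipation potential $\mc R$ is already part of the equation of motion, so the rate-independent mechanism is postulated. If $\mc R$ is removed and the energy is kept fixed, one finds evolutions of critical points instead, see \cite{ARS,SS}.

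The second line goes back to Prandtl \cite{Pra} and explains $\mc R$ as the cumulative effect of many small viscous instabilities; see \cite{ACJ,PT} for the mechanics and \cite{DFM,Men} for averaging at fixed viscosity. Rigorous rate-independent limits were obtained for one-dimensional models by Mielke \cite{Mie} and by Gidoni and DeSimone \cite{GDS}. Mielke and Truskinovsky \cite{MT} derived one-dimensional plasticity from a chain of bi-quadratic springs with random biases. Feldman and Huang \cite{FH} obtained a pinned boundary condition for scalar equations in several dimensions by comparison methods. These results concern systems without inertia. To the best of our knowledge, no such derivation was available for the plasticity of a body of dimension $d\ge2$, with or without inertia.

There are three obstructions.
\begin{itemize}
\item The scalar equation $\eps\dot p+\sin(2\pi p/\eta)=S(t)$ does not approximate dry friction for all inputs $S$. For a suitable $S$ it is solved by $p(t)=t$, which dissipates only $O(\eps)$: the slip descends the unstable slopes of the landscape, as a canard does \cite{BCDD}. One must show that the body does not produce such stress histories.
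\item For $d\ge 2$ the stress at a point is a singular integral of all the slips, and it may have tall spikes in time while being nearly constant in $L^2$. The energy gives no compactness for $p$, and the system has no comparison principle.
\item With inertia, a disturbance makes the body vibrate for a number of periods of order up to
\begin{equation}\label{Q}
Q=Q(\rho,\eps):=\frac{\sqrt{\min\{\rho,\eps\}}}{\eps},
\end{equation}
and the slips can feed these vibrations.
\end{itemize}

Our first result, Theorem~\ref{thm:A}, gives strong convergence to elastoplasticity for wiggles of arbitrary shape, provided that
\begin{equation}\label{regime}
\eta\Big(\log\frac1\eps+Q(\rho,\eps)\Big)\longrightarrow0 .
\end{equation}
The limit is quasistatic if $\rho\to0$ and dynamic otherwise, and hardening is not required. For $\rho=\eps^2$ one has $Q=1$, so that $\eps$ may be any positive power of $\eta$. The structural hypothesis is that bounded slips generate exponentially integrable stresses, as is the case for Calder\'on--Zygmund operators.

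Theorem~\ref{thm:B} shows that \eqref{regime} is also necessary for such a statement. If $\eta Q\not\to0$, a one-dimensional bar at rest under a constant load can slip by a finite amount, driven by a wave which it excites itself. If $\eta\log(1/\eps)\not\to0$, travelling stress spikes can lower the yield threshold.

These counterexamples rely on finely tuned landscapes. Theorem~\ref{thm:C} shows that disorder prevents such tuning. If each material point carries periodic wiggles with uniformly distributed phases, as in Fisher's mean-field model \cite{Fis}, then convergence holds for \emph{every} way in which $\eps,\eta\to0$, whatever the mass. The idea of using disorder to keep the elements ordered is taken from \cite{Fis,MT}.

Both convergence results rest on an approximate maximal dissipation principle. We cut the history of each slip into steps of length $\eta$, and we estimate by how much the work done falls short of $\eta$ per step. The macroscopic part of the energy is convex throughout, so the limit evolutions have no jumps; all the nonconvexity lies in the wiggles, whose modulus of $\lambda$-convexity blows up at least like $1/\eta$.

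\subsection{Plan of the paper}
Section~\ref{sec:prel} contains two elementary lemmas, and Section~\ref{sec:setting} the assumptions. In Section~\ref{sec:results} we define the limit evolutions and state the results, which are applied to elastic bodies in Section~\ref{sec:appl}. Convergence is proved in Section~\ref{sec:conv}, and the counterexamples are built in Section~\ref{sec:opt}. Appendix~\ref{app} deals with the well-posedness of \eqref{main}.

\section{Notation and preliminaries}\label{sec:prel}

All Hilbert spaces are real and separable. Scalar products and dualities are denoted by $\langle\cdot,\cdot\rangle$. We fix a finite measure space $(X,\m)$ and write $\|\cdot\|_q$ for the norm of $L^q(X)$. We identify $H^1(0,T;L^2(X))$ with $L^2(X;H^1(0,T))$, so that its elements are absolutely continuous in $t$ for a.e.\ $x$. We set $\osc_I G:=\max_I G-\min_I G$ and $\T:=\R/2\pi\Z$. The graph $\Sign$ is the subdifferential of the absolute value.

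\begin{lemma}\label{lem:osc}
Let $G\in H^1(0,T)$, let $I_1,\dots,I_N\subseteq[0,T]$ be compact intervals with disjoint interiors, and let $a\ge0$. Then
\[
\sum_{j=1}^N\osc_{I_j}G\le 2aN+\int_{\{|G|>a\}}|\dot G|\d t .
\]
\end{lemma}
\begin{proof}
The truncation of $G$ at the levels $\pm a$ oscillates by at most $2a$ on each interval. The remainder has derivative $\dot G\,\mathbf 1_{\{|G|>a\}}$.
\end{proof}

The next lemma is a form of the classical duality between $L\log L$ and exponential integrability \cite{Zyg}.

\begin{lemma}\label{lem:exp}
Let $\A$ be a bounded symmetric operator on $L^2(X)$ such that
\begin{equation}\label{exp}
\|\A z\|_q\le C_0\,q\,\|z\|_\infty\qquad\text{for all }z\in L^\infty(X),\ q\in[2,+\infty).
\end{equation}
Then for all $q\in[2,+\infty)$ and $M>0$
\begin{align}
&\m\big(\{|\A z|>eC_0qM\}\big)\le e^{-q},&&\text{if }\|z\|_\infty\le M,\label{tail}\\
&\|\A z\|_1\le C_0\,q\,\|z\|_1^{1-2/q}\|z\|_2^{2/q},&&\text{if }z\in L^2(X).\label{llogl}
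\end{align}
\end{lemma}
\begin{proof}
Chebyshev's inequality gives \eqref{tail}. By symmetry,
\[
\|\A z\|_1=\sup_{\|z'\|_\infty\le1}\langle z,\A z'\rangle\le C_0q\|z\|_{q/(q-1)},
\]
and \eqref{llogl} follows from H\"older's inequality.
\end{proof}

\section{Abstract setting}\label{sec:setting}

The assumptions of Sections~\ref{ss:frame}--\ref{ss:load} are always in force. The parameters satisfy $\rho\in[0,1]$ and $\eps,\eta\in(0,1]$.

\subsection{Functional framework}\label{ss:frame}
Let $U$, $W$, $Y$ be Hilbert spaces, with $U$ continuously and densely embedded in $W$, so that $U\hookrightarrow W=W^*\hookrightarrow U^*$. The elastic energy is $\frac12|\sigma|_Y^2$, and the scalar product of $Y$ identifies strains with stresses. We are given a linear isometry $E\colon U\to Y$, with adjoint $E^*\colon Y\to U^*$, and a bounded linear operator $B\colon L^2(X)\to Y$. We denote by $\Pi$ the orthogonal projection of $Y$ onto $EU$, and we set
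\[
\A:=B^*(I-\Pi)B,\qquad \mc K:=\{\zeta\in Y:\ |B^*\zeta|\le1\ \text{a.e.\ in }X\}.
\]
Thus $-\A p$ is the force which the slip $p$ exerts on itself at elastic equilibrium, and $\mc K$ is the elastic domain of the limit model.

\subsection{Mass and viscosity}
The mass distribution is included in the scalar product of $W$. The operator $\V\colon U\to U^*$ is linear, bounded, symmetric and coercive, and $|v|_\V^2:=\langle\V v,v\rangle$.

\subsection{Loads}\label{ss:load}
We assume $g\in H^1(0,T;Y)$ and the usual safe load condition: $f=E^*\chi$, where for some $\alpha\in(0,1]$
\begin{equation}\label{safe}
\chi\in H^1(0,T;Y),\qquad B^*\chi\in C([0,T];L^\infty(X)),\qquad \|B^*\chi(t)\|_\infty\le1-\alpha .
\end{equation}
We set $\ell:=B^*\big(\Pi\chi+(I-\Pi)g\big)\in H^1(0,T;L^2(X))$.

\subsection{Wiggly energy}

\begin{defi}[\textbf{Landscapes}]
Let $\theta\in[0,1)$. An \emph{$(\eta,\theta)$-landscape} is a measurable function $\psi\colon X\times\R\to[-1,1]$ such that $\psi(x,\cdot)$ is Lipschitz, uniformly in $x$, and
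\[
\max_J\psi(x,\cdot)\ge1-\theta,\qquad\min_J\psi(x,\cdot)\le-1+\theta
\]
for all $x\in X$ and all closed intervals $J$ of length $\eta$.
\end{defi}

No periodicity is required, and the Lipschitz constant enters none of the estimates of Section~\ref{sec:conv}. The following conditions will be assumed only where stated.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} (\textbf{Exponential integrability}) The operator $\A$ satisfies \eqref{exp}.
\item\label{A2} (\textbf{Hardening}) There is $c>0$ such that $|Eu-Bp|_Y\ge c(\|u\|_U+\|p\|_2)$ for all $u$ and $p$.
\item\label{A3} (\textbf{Phase variable}) $X=X_0\times(0,1)$, and $\m$ is the product of a measure on $X_0$ with the Lebesgue measure. There is $h>0$ such that, for all $(t,u,p)$, the function $B^*(Eu-Bp+g(t))+hp$ does not depend on the variable $y\in(0,1)$.
\end{enumerate}

\begin{rmk}\label{rmk:onto}
Under \ref{A2} the map $\zeta\mapsto(E^*\zeta,B^*\zeta)$ is onto $U^*\times L^2(X)$, and so it has a bounded right inverse. Hence every $f\in H^1(0,T;U^*)$ satisfies \eqref{safe}, with $B^*\chi=0$.
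\end{rmk}

\section{Elastoplastic evolutions}\label{sec:results}

Fix a landscape $\psi$, initial values $u(0)\in U$, $p(0)\in L^2(X)$ and, if $\rho>0$, $\dot u(0)\in W$. Then \eqref{main} has a unique solution with
\begin{equation}\label{reg}
u\in H^1(0,T;U),\quad \rho\dot u\in C([0,T];W)\cap H^1(0,T;U^*),\quad p\in C^1([0,T];L^2(X)),
\end{equation}
see Appendix~\ref{app}. We call $S:=B^*\sigma\in H^1(0,T;L^2(X))$ its \emph{resolved stress}. Testing the first equation with $\dot u$, we find for every $\zeta\in H^1(0,T;Y)$ and every $t\in[0,T]$
\begin{equation}\label{energy}
\begin{aligned}
\Big[\frac\rho2|\dot u|_W^2+\frac12|\sigma-\zeta|_Y^2\Big]_0^t&+\eps\int_0^t|\dot u|_\V^2+\int_0^t\langle S-B^*\zeta,\dot p\rangle\\
&=\int_0^t\Big(\langle\sigma-\zeta,\dot g-\dot\zeta\rangle+\langle f-E^*\zeta,\dot u\rangle\Big).
\end{aligned}
\end{equation}

\subsection{Definition of the limit evolutions}
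Without hardening the limit slips may concentrate. We therefore use the classical formulation in terms of stress and velocity \cite{DuvL,Joh}.

\begin{defi}[\textbf{Elastoplastic evolutions}]
Let $\bar\rho\in[0,1]$. A pair $(\bar v,\bar\sigma)\in H^1(0,T;W\times Y)$ is an \emph{elastoplastic evolution with mass $\bar\rho$} if at almost every time $\bar\sigma\in\mc K$, $\bar\rho\,\dot{\bar v}+E^*\bar\sigma=f$, and
\begin{equation}\label{VI}
\langle\dot g-\dot{\bar\sigma},\zeta-\bar\sigma\rangle+\bar\rho\langle z,\bar v\rangle\le0\quad\text{for all }(z,\zeta)\in W\times\mc K\text{ with }E^*(\zeta-\bar\sigma)=\bar\rho z .
\end{equation}
\end{defi}

For $\bar\rho=0$ the evolution is quasistatic and $\bar v$ plays no role. Formally $B\dot{\bar p}=E\bar v+\dot g-\dot{\bar\sigma}$, so that \eqref{VI} is the maximal dissipation principle $\langle\dot{\bar p},B^*\zeta-B^*\bar\sigma\rangle\le0$ associated with \eqref{flow}. We take the limit evolution as given. Its existence for regular and compatible data is classical in the applications: see \cite{MR} for hardening, \cite{DDM,Joh,Suq} for quasistatic perfect plasticity and \cite[Chapter~V]{DuvL} for dynamics.

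\subsection{Statement of the main results}
Let $\eps_n\to0$, $\eta_n\to0$, $\rho_n\to\bar\rho$, and set $Q_n:=Q(\rho_n,\eps_n)$. Let $(\bar v,\bar\sigma)$ be an elastoplastic evolution with mass $\bar\rho$. Given landscapes $\psi_n$, we consider solutions $(u_n,p_n)$ of \eqref{main}, with stresses $\sigma_n$, such that
\begin{equation}\label{data}
\sigma_n(0)\to\bar\sigma(0)\ \text{ in }Y,\qquad\sqrt{\rho_n}\,\dot u_n(0)\to\sqrt{\bar\rho}\,\bar v(0)\ \text{ in }W .
\end{equation}
The convergence at stake is
\begin{equation}\label{conv}
\max_{[0,T]}\Big(|\sigma_n-\bar\sigma|_Y^2+\big|\sqrt{\rho_n}\,\dot u_n-\sqrt{\bar\rho}\,\bar v\big|_W^2\Big)+\eps_n\int_0^T|\dot u_n|_\V^2\d t\longrightarrow0 .
\end{equation}

\begin{thm}[\textbf{Arbitrary landscapes}]\label{thm:A}
Let $\psi_n$ be $(\eta_n,\theta_n)$-landscapes with $\theta_n\to0$. Assume \ref{A1} and
\begin{equation}\label{regn}
\eta_n\Big(\log\frac1{\eps_n}+Q_n\Big)\to0 .
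\end{equation}
Then \eqref{data} implies \eqref{conv}. Assumption \ref{A1} is not needed if $\eta_n^2/\eps_n\to0$, which for $\bar\rho>0$ is equivalent to \eqref{regn}.
\end{thm}

\begin{thm}[\textbf{Optimality of the regime}]\label{thm:B}
Let $\eps_n,\eta_n\to0$ and $\rho_n\to\bar\rho$ be any sequences violating \eqref{regn}. Then there exist spaces, operators and loads satisfying \ref{A1} and \ref{A2}, and an elastoplastic evolution, all independent of $n$, with the following property. Along a subsequence there are $(\eta_n,\theta_n)$-landscapes with $\theta_n\to0$ and solutions satisfying \eqref{data} such that
\[
\liminf_{n\to\infty}\,\max_{[0,T]}|\sigma_n-\bar\sigma|_Y>0 .
\]
If $\eta_nQ_n\not\to0$, the system can be taken to be the bar \eqref{bar} under a constant load.
\end{thm}

\begin{thm}[\textbf{Distributed phases}]\label{thm:C}
Assume \ref{A3}. Let $\psi_0\in C^2(\R;[-1,1])$ be $1$-periodic with zero mean. Suppose that each of the values $\pm1$ is attained exactly once per period, at a point where $\psi_0''\ne0$. Let
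\[
\psi_n(x_0,y,z)=\psi_0(z/\eta_n+y),
\]
and let $p_n(0)$ be independent of $y$. Then \eqref{data} implies \eqref{conv}, with no relation among $\rho_n$, $\eps_n$ and $\eta_n$.
\end{thm}

With hardening we recover a rate-independent system in the usual form, and its dissipation is the limit of the viscous one.

\begin{cor}[\textbf{Emergence of $\mc R$}]\label{cor}
In Theorem~\ref{thm:A} or Theorem~\ref{thm:C}, assume also \eqref{data}, \ref{A2} and $\bar\rho=0$. Then $(u_n,p_n)$ converges in $C([0,T];U\times L^2(X))$ to a pair $(\bar u,\bar p)\in H^1(0,T;U\times L^2(X))$, and
\begin{equation}\label{ris}
\partial\mc R(\dot{\bar p}(t))+\A\bar p(t)\ni\ell(t)\quad\text{for a.e. }t,\qquad\text{where }\mc R:=\|\cdot\|_1 .
\end{equation}
If the wiggly energies $\int_0^z\psi_n(x,s)\d s$ tend to zero uniformly in $(x,z)$, then
\begin{equation}\label{diss}
\eps_n\int_0^t\|\dot p_n\|_2^2\longrightarrow\int_0^t\mc R(\dot{\bar p})\qquad\text{for all }t\in[0,T].
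\end{equation}
\end{cor}

\begin{rmk}
The example which shows that the logarithm in \eqref{regn} is needed is built on the Hilbert transform. We do not know whether this term can be improved for the specific operator of linear elasticity.
\end{rmk}

\section{Examples and applications}\label{sec:appl}

\subsection{Scalar case}\label{ss:bar}
Denote by $\langle p\rangle$ the mean of $p$ over $\T$. A periodic bar with hardening $h>0$ under the mean stress $\ell(t)$ is described by
\begin{equation}\label{bar}
\begin{cases}
\rho\,u_{tt}-\eps\,u_{xxt}-(u_x-p)_x=0,\\
\eps\,p_t+\psi(x,p)=\ell(t)+u_x-p+\langle p\rangle-hp,
\end{cases}\qquad x\in\T .
\end{equation}
Here $X=\T$, the spaces $U$ and $W$ consist of the functions with zero mean in $H^1(\T)$ and $L^2(\T)$, and $Y=L^2(\T)^2$. We take $\chi=0$ and
\[
Eu=(u_x,0),\qquad Bp=(p-\langle p\rangle,\sqrt h\,p),\qquad g=(0,\ell/\sqrt h).
\]
Then $\A=hI$, and \ref{A1}, \ref{A2} hold.

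\subsection{Vectorial case}
Let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain, clamped on a part of $\partial\Omega$ of positive measure. Let $\mathbb C$ and $\mathbb D$ be bounded measurable elasticity tensors, uniformly positive definite on symmetric matrices. We take $W=L^2(\Omega;\R^d)$, and $U$ is the space of clamped $H^1$ displacements with $\|u\|_U^2=\int_\Omega\mathbb Ce(u):e(u)$. The operator $\V u=-\dive(\mathbb De(u))$ is coercive by Korn's inequality. A periodic cell, with displacements of zero mean, is treated in the same way.

Let $(\mc S,\mu)$ be a finite measure space of slip systems, with bounded measurable Schmid tensors $\mathsf m\colon\Omega\times\mc S\to\R^{d\times d}_{\rm sym}$, and let $h\ge0$. We set $X=\Omega\times\mc S$ and $Y=L^2(\Omega;\R^{d\times d}_{\rm sym})\times L^2(X)$, with the scalar product given by $\mathbb C$ on the first factor. We define
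\[
Eu=(e(u),0),\qquad Bp=\Big(\int_{\mc S}p\,\mathsf m\d\mu,\ \sqrt h\,p\Big),\qquad g=(g_1,0),
\]
where $g_1$ is an imposed strain; body and surface forces are collected in $f$. If $\mathsf T$ is the elastic Cauchy stress, then $B^*\sigma=\mathsf T:\mathsf m-hp$, as in \eqref{crystal}. For $h>0$ condition \ref{A2} holds. For $h=0$ the limit is the Prandtl--Reuss model with the yield criterion $|\mathsf T:\mathsf m|\le1$ $\mu$-a.e. In particular:
\begin{itemize}
\item a finite set $\mc S$ gives Schmid's law for crystals and polycrystals;
\item the orthonormal pairs $(a,n)$, with $\mathsf m=\frac12(a\otimes n+n\otimes a)$ and the invariant measure, give Tresca's criterion;
\item the unit sphere of deviatoric matrices, with the surface measure, gives the criterion of von Mises.
\end{itemize}

To check \ref{A1}, let $u_G\in U$ solve $\int_\Omega\mathbb C(e(u_G)-G):e(v)=0$ for all $v\in U$. The estimate $\|\nabla u_G\|_{BMO}\le C\|G\|_{L^\infty}$ holds on a periodic cell with constant $\mathbb C$, by the Calder\'on--Zygmund theory \cite{Ste}. It also holds for a smooth, homogeneous and isotropic body clamped on its whole boundary \cite{Acq}. In both cases the John--Nirenberg inequality gives $\|\nabla u_G\|_{L^q}\le Cq\|G\|_{L^\infty}$. Since
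\[
\A z=\mathsf m:\mathbb C(G-e(u_G))+hz,\qquad G=\int_{\mc S}z\,\mathsf m\d\mu,
\]
condition \ref{A1} follows, and Theorem~\ref{thm:A} applies.

Theorem~\ref{thm:C} needs no elliptic regularity. Replace $\mc S$ by $\mc S\times(0,1)$, with $\mathsf m$ independent of $y$. If $h>0$, then \ref{A3} holds. To obtain perfect plasticity, keep $h>0$ and replace the second component of $Bp$ by $\sqrt h\,(p-\int_0^1p\d y)$, which only couples the phases at one point. Then \ref{A3} still holds. Averaging in $y$ shows that the first component of any $\zeta\in\mc K$ satisfies the yield criterion. Hence a Prandtl--Reuss evolution, completed by a zero second component, is an elastoplastic evolution of this system, and \eqref{conv} holds for it.

\section{Convergence to the elastoplastic evolution}\label{sec:conv}

Until Section~\ref{ss:limit} we consider a single solution of \eqref{main}, with an $(\eta,\theta)$-landscape. The constants $C$ may depend on the spaces, the operators, the loads, the profile $\psi_0$ and a bound on $\rho|\dot u(0)|_W^2+|\sigma(0)|_Y^2$. They do not depend on $\rho,\eps,\eta,\theta$, nor otherwise on $\psi$.

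\subsection{Steps and dissipation defect}
For a.e.\ $x$, the functions $p=p(\cdot,x)\in C^1([0,T])$ and $S=S(\cdot,x)\in H^1(0,T)$ satisfy
\begin{equation}\label{ode}
\eps\dot p+\psi(x,p)=S .
\end{equation}
Fix a measurable $\gamma\colon X\to\R$; we take $\gamma=0$ except in Section~\ref{ss:phase}. Let $t_0$ be the first time, if any, at which $p\in\gamma(x)+\eta\Z$. Let $t_j$ be the first time after $t_{j-1}$ at which $|p-p(t_{j-1})|=\eta$. This defines finitely many \emph{steps} $I_j=[t_{j-1},t_j]$, which depend measurably on $x$. A step is \emph{upward} or \emph{downward} according to the sign of $p(t_j)-p(t_{j-1})$. We set
\[
D(t,x):=\eta\,\#\{j\ge1:\ t_j\le t\},\qquad \df(x):=\sup_{t\in[0,T]}\Big(D(t,x)-\int_0^tS\dot p\Big)\ge0 .
\]
We also write $D(t):=\int_XD(t,x)\d\m$, and we call $\df:=\int_X\df(x)\d\m$ the \emph{dissipation defect}. Both are finite, because $D(T,x)\le\int_0^T|\dot p|$.

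\begin{lemma}\label{lem:steps}
For a.e.\ $x$, all $t\in[0,T]$ and all $\Sigma\in H^1(0,T)$ with $|\Sigma|\le k\le1$ we have
\begin{align}
\int_0^tS\dot p&\ge\eps\int_0^t\dot p^2-D(t,x)-2\eta,\label{s1}\\
\int_0^t\Sigma\dot p&\le kD(t,x)+2\eta+\eta\int_0^t|\dot\Sigma|,\label{s2}\\
\df(x)&\le2\eta+\theta D(T,x)+\eta\sum_j\osc_{I_j}S .\label{s3}
\end{align}
\end{lemma}
\begin{proof}
The interval $[0,t]$ consists of the steps completed by time $t$ and of at most two further pieces. On each of these intervals $[a,b]$ we have $|p-p(a)|\le\eta$. By \eqref{ode} and by integration by parts,
\begin{equation}\label{work}
\begin{aligned}
\int_a^bS\dot p&=\eps\int_a^b\dot p^2+\int_{p(a)}^{p(b)}\psi(x,z)\d z\ge\eps\int_a^b\dot p^2-\eta,\\
\int_a^b\Sigma\dot p&=\Sigma(b)\big(p(b)-p(a)\big)-\int_a^b\dot\Sigma\,\big(p-p(a)\big).
\end{aligned}
\end{equation}
Summation gives \eqref{s1} and \eqref{s2}.

Let $I_j$ be an upward step. Every value in $[p(t_{j-1}),p(t_j)]$ is taken at some time of $I_j$ at which $\dot p\ge0$. One of these values satisfies $\psi\ge1-\theta$, and so $\max_{I_j}S\ge1-\theta$. Let $m(t):=\max_{[t_{j-1},t]}p$. This function is Lipschitz and nondecreasing, and it agrees with $p$ at both ends of $I_j$. Moreover $m=p$ and $\dot m=\dot p$ a.e.\ on $\{\dot m\neq0\}$. By the first identity in \eqref{work},
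\[
\int_{I_j}S\dot p\ge\int_{I_j}\big(\eps\dot m+\psi(x,m)\big)\dot m=\int_{I_j}S\dot m\ge\eta\Big(1-\theta-\osc_{I_j}S\Big).
\]
Downward steps obey the same bound. Each of the two further pieces contributes at least $-\eta$, and \eqref{s3} follows.
\end{proof}

Combining \eqref{s2} with the definition of $\df$, we obtain the approximate maximal dissipation principle: if $\zeta\in H^1(0,T;Y)$ takes values in $\mc K$, then
\begin{equation}\label{hill}
\int_0^t\langle S-B^*\zeta,\dot p\rangle\ge-\df-C\eta\Big(1+\int_0^T|\dot\zeta|_Y\Big)\qquad\text{for all }t\in[0,T].
\end{equation}

\subsection{Energy estimate}
Without hardening, even the a priori bounds depend on the defect. We measure the size of the solution by the finite quantity
\[
\mc M:=1+\max_{[0,T]}\big(\rho|\dot u|_W^2+|\sigma|_Y^2\big)+\eps\int_0^T\big(\|\dot u\|_U^2+\|\dot p\|_2^2\big)+D(T).
\]
Since $\dot\sigma=E\dot u-B\dot p+\dot g$, we have
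\begin{equation}\label{sdot}
\eps\int_0^T\big(|\dot\sigma|_Y^2+\|\dot S\|_2^2\big)\le C\mc M .
\end{equation}

\begin{prop}\label{prop:energy}
There holds $\mc M\le C(1+\df)$.
\end{prop}
\begin{proof}
We combine \eqref{s1}, with weight $\alpha/4$, and the inequality $\int_0^tS\dot p\ge D(t,x)-\df(x)$, with weight $1-\alpha/4$. Then we subtract \eqref{s2} for $\Sigma=B^*\chi$ and $k=1-\alpha$, and we integrate over $X$. The result is
\[
\int_0^t\langle S-B^*\chi,\dot p\rangle\ge\frac\alpha2D(t)+\frac\alpha4\,\eps\int_0^t\|\dot p\|_2^2-\df-C\eta .
\]
We insert this in \eqref{energy} with $\zeta=\chi$. As $f=E^*\chi$, the right-hand side of \eqref{energy} is at most $C\sqrt{\mc M}$. Thus $\mc M\le C(1+\df+\sqrt{\mc M})$, which gives the claim.
\end{proof}

It remains to bound $\df$ by a small multiple of $\mc M$.

\subsection{The defect for arbitrary landscapes}
We first estimate the distance from elastic equilibrium.

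\begin{lemma}\label{lem:vibr}
There holds $\int_0^T|\Pi(\sigma-\chi)|_Y^2\le C\eps(1+Q^2)\mc M$.
\end{lemma}
\begin{proof}
If $\rho\ge\eps$, then $\eps Q^2=1$ and the bound is immediate. Let $\rho<\eps$, and define $w\in H^1(0,T;U)$ by $Ew=\Pi(\sigma-\chi)$. Then $\|w\|_U^2\le C\mc M$, and $\eps\int_0^T\|\dot w\|_U^2\le C\mc M$ by \eqref{sdot}. Testing the first equation of \eqref{main} with $w$ gives
\begin{align*}
\int_0^T\|w\|_U^2&=-\big[\rho\langle\dot u,w\rangle_W\big]_0^T+\rho\int_0^T\langle\dot u,\dot w\rangle_W-\eps\int_0^T\langle\V\dot u,w\rangle\\
&\le C\Big(\sqrt\rho+\frac\rho\eps+\eps\Big)\mc M+\frac12\int_0^T\|w\|_U^2 .
\end{align*}
We conclude because $2\sqrt\rho\le\eps+\rho/\eps=\eps(1+Q^2)$.
\end{proof}

\begin{prop}\label{prop:general}
There holds $\df\le C\big(\theta+(\eta^2/\eps)^{1/4}\big)\mc M$. Under \ref{A1} there also holds
\[
\df\le C\Big(\theta+\eta\log\frac1\eps+\sqrt{\eta(1+Q)}\Big)\mc M .
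\]
\end{prop}
\begin{proof}
For $G\in H^1(0,T;L^2(X))$ define the seminorm
\[
\Osc(G):=\eta\int_X\sum_j\osc_{I_j(x)}G(\cdot,x)\d\m ,
\]
where $I_j(x)$ are the steps of $p(\cdot,x)$. By \eqref{s3}, $\df\le C\eta+\theta\mc M+\Osc(S)$. Lemma~\ref{lem:osc} yields
\begin{equation}\label{O1}
\Osc(G)\le2a\mc M+\eta\iint_{\{|G|>a\}}|\dot G|\d t\d\m\qquad\text{for all }a\ge0 .
\end{equation}
For $a>0$ the last integral is at most $a^{-1}\|G\|\,\|\dot G\|$, where $\|\cdot\|$ is the norm of $L^2((0,T)\times X)$. Optimizing in $a$ we get
\begin{equation}\label{O2}
\Osc(G)\le3\big(\eta\,\mc M\,\|G\|\,\|\dot G\|\big)^{1/2}.
\end{equation}
The choice $G=S$, together with \eqref{sdot}, proves the first assertion.

Assume now \ref{A1}. We separate the progress of each slip from its motion within a step. Let $p^\flat(0)=p(0)$, and let $\dot p^\flat(\cdot,x)$ be equal to the mean of $\dot p(\cdot,x)$ on each step and to zero elsewhere. Set $r:=p-p^\flat$. Then
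\begin{equation}\label{flat}
\int_0^T\|\dot p^\flat\|_1=D(T)\le\mc M,\qquad\|\dot p^\flat\|+\|\dot r\|\le3\sqrt{\mc M/\eps},\qquad|r|\le3\eta .
\end{equation}
Since $(I-\Pi)\sigma=(I-\Pi)(g-Bp)$, the resolved stress splits as
\[
S=\ell+B^*\Pi(\sigma-\chi)-\A p^\flat-\A r .
\]
We estimate the four terms, with $q:=2+\log(1/\eps)$, so that $e^{-q}\le\eps$ and $\eps^{-1/q}\le e$.

By \eqref{O1} with $a=0$, we have $\Osc(\ell)\le C\eta$. By \eqref{O2}, Lemma~\ref{lem:vibr} and \eqref{sdot},
\[
\Osc\big(B^*\Pi(\sigma-\chi)\big)\le C\sqrt{\eta(1+Q)}\,\mc M .
\]
For the third term we use \eqref{O1} with $a=0$, then \eqref{llogl}, H\"older's inequality in time and \eqref{flat}:
\[
\Osc(\A p^\flat)\le\eta\,C_0q\Big(\int_0^T\|\dot p^\flat\|_1\Big)^{1-2/q}\Big(\int_0^T\|\dot p^\flat\|_2\Big)^{2/q}\le C\eta q\,\eps^{-1/q}\mc M\le C\eta q\,\mc M .
\]
Finally, let $a:=3eC_0q\eta$. By \eqref{tail}, the set $\{|\A r|>a\}\subseteq(0,T)\times X$ has measure at most $T\eps$. Hence \eqref{O1} and \eqref{flat} give
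\[
\Osc(\A r)\le2a\mc M+\eta\sqrt{T\eps}\,\|\A\dot r\|\le C\eta q\,\mc M .
\]
Adding the four bounds proves the second assertion.
\end{proof}

\subsection{The defect for distributed phases}\label{ss:phase}
In this case the stress may oscillate strongly during every step. We show that only few phases can remain on an unstable slope long enough to profit from this.

\begin{prop}\label{prop:phase}
In the setting of Theorem~\ref{thm:C} there is $\eta_0>0$, depending only on $\psi_0$ and $h$, such that $\df\le C\eta^{1/3}\mc M$ whenever $\eta\le\eta_0$.
\end{prop}
\begin{proof}
By \ref{A3}, the function $F:=S+hp$ does not depend on $y$, and $\eps\int_0^T\|\dot F\|_2^2\le C\mc M$. Fix $x_0\in X_0$ outside a null set. The variable $\xi:=p/\eta+y$ solves
\begin{equation}\label{xi}
\eps\eta\,\dot\xi=F(t)+h\eta y-\Psi(\xi),\qquad\xi(0,y)=p(0)/\eta+y,
\end{equation}
where $\Psi(\xi):=\psi_0(\xi)+h\eta\xi$. We use \eqref{xi} to define $\xi$ for all $y\in[0,1]$. By comparison and uniqueness for scalar equations,
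\begin{equation}\label{order}
\xi(t,\cdot)\text{ is increasing},\qquad\xi(t,1)=\xi(t,0)+1 .
\end{equation}
We choose $\gamma=-\eta y$, so that in a step $\xi$ passes from an integer to an adjacent one.

Set $\delta:=\eta^{1/3}$. An \emph{upper slope} is the compact interval, just to the right of a point where $\psi_0=1$, on which $\psi_0$ decreases from $1-\delta$ to $1-4\delta$. A \emph{lower slope} is the interval, just to the left of a point where $\psi_0=-1$, on which $\psi_0$ decreases from $-1+4\delta$ to $-1+\delta$. For small $\eta$ the following properties hold:
\begin{itemize}
\item each of the sets $\{\pm\psi_0\ge1-4\delta\}$ has one component per period;
\item no slope contains an integer, and $h\eta\le\delta/2$;
\item on every slope $\psi_0'\le-c\sqrt\delta\le-h\eta$, so that $\Psi$ is nonincreasing there.
\end{itemize}

\emph{Step 1: few phases linger on a slope.} Let $s_0=0$, and let $s_i$ be the first time after $s_{i-1}$ at which $|F-F(s_{i-1})|=\delta/8$. This defines finitely many intervals $L_i=[s_{i-1},s_i]$, and $|L_i|^{-1}\le64\,\delta^{-2}\int_{L_i}\dot F^2$. Let $n_1(y)$ be the number of indices $i$ such that $\xi(\cdot,y)$ stays in one slope throughout $L_i$.

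Suppose that two phases $y<y'$ stay in the same slope throughout $L_i$. By \eqref{xi}, \eqref{order} and the monotonicity of $\Psi$,
\[
\eps\,\frac{\mathrm d}{\mathrm dt}\big(\xi(t,y')-\xi(t,y)\big)\ge h(y'-y)\qquad\text{on }L_i .
\]
The difference on the left takes values in $[0,1]$, and so $y'-y\le\eps/(h|L_i|)$. By \eqref{order}, at most four slopes are occupied at any time. Therefore
\begin{equation}\label{n1}
\int_0^1n_1(y)\d y\le\sum_i\frac{4\eps}{h|L_i|}\le\frac{C}{\delta^2}\,\eps\int_0^T\dot F^2 .
\end{equation}

\emph{Step 2: classification of the steps.} Fix $y$ and consider an upward step; downward steps are treated symmetrically, by means of the lower slopes. During the step $\xi$ crosses an upper slope $[\xi_1,\xi_2]$. Let $\tau_2$ be the first time in the step at which $\xi=\xi_2$, and let $\tau_1$ be the last time before $\tau_2$ at which $\xi=\xi_1$. Then $\xi$ stays in the slope on $[\tau_1,\tau_2]$. Moreover $\dot p(\tau_1)\ge0$, whence $S(\tau_1)\ge1-\delta$.

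Suppose that $S(\tau_2)\le1-2\delta$. Then $F(\tau_1)-F(\tau_2)\ge\delta-h\eta\ge\delta/2$. On an interval containing at most one of the points $s_i$, the function $F$ oscillates by at most $3\delta/8$. Hence $[\tau_1,\tau_2]$ contains some $L_i$. There are at most $n_1(y)$ steps of this kind.

Suppose instead that $S(\tau_2)>1-2\delta$. Let $\xi_3\in(\xi_2,\xi_2+1)$ be the next point at which $\psi_0=1-4\delta$. Let $\tau_3$ be the first time after $\tau_2$ at which $\xi=\xi_3$, or $S=1-3\delta$, or $t=T$. We call $[\tau_2,\tau_3]$ a \emph{flight}. Since $\psi_0\le1-4\delta$ on $[\xi_2,\xi_3]$, during the flight $\xi$ stays in this interval and $\eps\dot p\ge\delta$. In particular $\tau_3-\tau_2\le\eps\eta/\delta$. Flights of different steps are disjoint. Indeed, in $(\tau_2,\tau_3]$ no upward flight can start because $\xi\notin\xi_2+\Z$, and no downward flight can start because $\dot p>0$.

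If a flight ends with $S=1-3\delta$, then $\int_{\tau_2}^{\tau_3}\dot S^2\ge\delta^3/(\eps\eta)$. The number $n_2(y)$ of such flights, in either direction, thus satisfies
\begin{equation}\label{n2}
n_2(y)\le\frac{\eps\eta}{\delta^3}\int_0^T\dot S^2=\eps\int_0^T\dot S^2 .
\end{equation}
If a flight ends with $\xi=\xi_3$, we call it \emph{complete}. In this case
\[
\eps\int_{\tau_2}^{\tau_3}\dot p^2=\int_{\tau_2}^{\tau_3}\big(S-\psi_0(\xi)\big)\dot p\ge\eta\int_{\xi_2}^{\xi_3}(1-4\delta-\psi_0)\ge(1-4\delta)\eta .
\]
The last inequality holds because the integrand is nonpositive on $[\xi_3,\xi_2+1]$ and $\psi_0$ has zero mean.

\emph{Step 3: conclusion.} At most one flight contains a given time $t$. So $[0,t]$ contains at least $D(t,x)/\eta-n_1(y)-n_2(y)-1$ complete flights, where $x=(x_0,y)$. As $\psi_0$ has zero mean, we also have $\int_0^tS\dot p\ge\eps\int_0^t\dot p^2-\eta$. It follows that
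\[
\df(x)\le4\delta D(T,x)+\eta\big(n_1(y)+n_2(y)+2\big).
\]
Integrating in $y$ and in $x_0$, and using \eqref{n1}, \eqref{n2} and \eqref{sdot}, we obtain $\df\le C(\delta+\eta\delta^{-2})\mc M\le C\eta^{1/3}\mc M$.
\end{proof}

\subsection{Limit passage}\label{ss:limit}

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:C}]
By Proposition~\ref{prop:general} or Proposition~\ref{prop:phase} we have $\df_n/\mc M_n\to0$. Proposition~\ref{prop:energy} then gives
\[
\limsup_{n\to\infty}\mc M_n<+\infty,\qquad\df_n\to0 .
\]
It suffices to prove that every subsequence has a further subsequence satisfying \eqref{conv}.

We may assume that $\sigma_n\rightharpoonup\sigma_*$ weakly$^*$ in $L^\infty(0,T;Y)$. We have $|B^*\sigma_n|\le1+\eps_n|\dot p_n|$, and $\eps_n\dot p_n\to0$ in $L^2((0,T)\times X)$. Hence $\sigma_*(t)\in\mc K$ for a.e.\ $t$. Also $\eps_n\V\dot u_n\to0$ in $L^2(0,T;U^*)$. If $\bar\rho=0$, then $\rho_n\dot u_n\to0$ uniformly in $W$, and so $E^*\sigma_*=f$. If $\bar\rho>0$, then $\dot u_n$ is bounded in $L^\infty(0,T;W)\cap H^1(0,T;U^*)$. In this case we may assume that $\dot u_n(t)\rightharpoonup v_*(t)$ in $W$ uniformly in $t$, where $v_*$ is weakly continuous and $\bar\rho\,\dot v_*+E^*\sigma_*=f$.

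For a pair $(v,\zeta)$ set
\[
\mc G[v,\zeta](t):=\int_0^t\Big(\langle\zeta-\bar\sigma,\dot g-\dot{\bar\sigma}\rangle+\bar\rho\langle v-\bar v,\dot{\bar v}\rangle\Big)-\bar\rho\big[\langle v-\bar v,\bar v\rangle\big]_0^t ,
\]
where the terms containing $v$ are absent if $\bar\rho=0$. We use \eqref{energy} and \eqref{hill} with $\zeta=\bar\sigma$. Since $f-E^*\bar\sigma=\bar\rho\,\dot{\bar v}$, by \eqref{data} we obtain
\begin{equation}\label{rel}
\frac12\big|\sqrt{\rho_n}\,\dot u_n(t)-\sqrt{\bar\rho}\,\bar v(t)\big|_W^2+\frac12|\sigma_n(t)-\bar\sigma(t)|_Y^2+\eps_n\int_0^t|\dot u_n|_\V^2\le\mc G[\dot u_n,\sigma_n](t)+o(1),
\end{equation}
uniformly in $t$. The integrals in $\mc G[\dot u_n,\sigma_n]$ are equicontinuous in $t$, and $\bar v([0,T])$ is compact in $W$. Hence $\mc G[\dot u_n,\sigma_n]\to\mc G[v_*,\sigma_*]$ uniformly, and it remains to show that $\mc G[v_*,\sigma_*]\le0$.

If $\bar\rho=0$, this is \eqref{VI} with $\zeta=\sigma_*(t)$. Let $\bar\rho>0$, and denote by a superscript $\tau$ the average over $[t,t+\tau]$. For $\lambda\in(0,1)$ and $t\le T-\tau$ put
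\[
\zeta:=\chi+(1-\lambda)(\sigma_*-\chi)^\tau,\qquad v:=(1-\lambda)v_*^\tau .
\]
By \eqref{safe},
\[
|B^*\zeta|\le\lambda(1-\alpha)+(1-\lambda)\big(1+\|B^*\chi-B^*\chi^\tau\|_\infty\big)\le1
\]
for small $\tau$. Moreover $v$ is Lipschitz with values in $W$, and $E^*(\zeta-\bar\sigma)=\bar\rho(\dot{\bar v}-\dot v)$. So we can take $z=\dot{\bar v}-\dot v$ in \eqref{VI}, and an integration by parts gives $\mc G[v,\zeta](t)\le0$. Letting $\tau\to0$ and then $\lambda\to0$, we find $\mc G[v_*,\sigma_*](t)\le0$ for $t<T$. By continuity this holds also for $t=T$, and \eqref{conv} follows from \eqref{rel}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \ref{A2} and \eqref{conv}, the pairs $(u_n,p_n)$ converge uniformly to some $(\bar u,\bar p)$ with $\bar\sigma=E\bar u-B\bar p+g$. By \ref{A2} again, this pair is of class $H^1$ in time. From $E^*\bar\sigma=f$ we get $\bar S:=B^*\bar\sigma=\ell-\A\bar p$. Inequality \eqref{VI} now reads $\langle\dot{\bar p},B^*\zeta-\bar S\rangle\le0$, and by Remark~\ref{rmk:onto} the function $B^*\zeta$ is an arbitrary element of the unit ball of $L^\infty(X)$. This proves \eqref{ris}.

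By \eqref{energy} with $\zeta=\bar\sigma$ and by \eqref{conv}, we have $\int_0^t\langle S_n-\bar S,\dot p_n\rangle\to0$. An integration by parts gives
\[
\int_0^t\langle\bar S,\dot p_n\rangle\to\int_0^t\langle\bar S,\dot{\bar p}\rangle=\int_0^t\mc R(\dot{\bar p}).
\]
If the wiggly energies vanish uniformly, then $\int_0^t\langle S_n,\dot p_n\rangle=\eps_n\int_0^t\|\dot p_n\|_2^2+o(1)$, and \eqref{diss} follows.
\end{proof}

\section{Optimality of the regime}\label{sec:opt}

We now prove Theorem~\ref{thm:B}. Along a subsequence there is $c\in(0,1]$ such that either $\eta_nQ_n\ge c$ for all $n$, or $\eta_n\log(1/\eps_n)\ge c$ for all $n$. We take $n$ large and drop it from the notation. In both cases $X=\T$ and $T=1$.

We first prescribe the motion, and then we find a landscape which produces it. By a \emph{reference motion} we mean a smooth solution $(u^0,p^0)$ of the first equation of \eqref{main} on an interval $[0,T_0]\subseteq[0,1]$, whose resolved stress $S^0$ has the following properties for some $\vartheta=\vartheta_n\to0$:
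\begin{subequations}\label{ref}
\begin{align}
&0<\eps\dot p^0\le\vartheta,\qquad0\le S^0\le1-\vartheta;\label{ref1}\\
&\max_{[t',t'']}S^0(\cdot,x)\ge1-3\vartheta\qquad\text{whenever }p^0(t'',x)-p^0(t',x)\ge\eta/4 .\label{ref2}
\end{align}
\end{subequations}

\subsection{The case $\eta Q\ge c$: a self-excited wave}\label{ss:wave}
Consider the bar \eqref{bar} with $h=1/4$ and $\ell\equiv1$. The state of rest $\bar v=0$, $\bar\sigma=g$, with zero slip, is an elastoplastic evolution for every $\bar\rho$. Set
\[
T_0:=\min\{1,\rho/\eps\},\qquad k:=\big\lceil\sqrt{\rho/\eps}\,\big\rceil,\qquad\omega:=\frac{kT_0}{\sqrt\rho},\qquad\nu:=\frac{\eps k^2T_0}{\rho}.
\]
Distinguishing the cases $\rho\le\eps$ and $\rho>\eps$, we see that $1\le\nu\le4$ and $\omega\ge Q\ge c/\eta$. Moreover $\eps/T_0=\nu/\omega^2$. Let $\vartheta:=\omega^{-1/2}$ and $a:=c/(200\pi)$.

In the variable $s=t/T_0\in[0,1]$, the first equation of \eqref{bar} holds for $u_x=\mathrm{Re}(\hat w(s)e^{ikx})$ and $p-\langle p\rangle=\mathrm{Re}(\hat p(s)e^{ikx})$ provided that $\hat p=\hat w+\omega^{-2}(\hat w''+\nu\hat w')$. We choose $\hat w=as^3e^{i\omega s}$, which gives
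\[
\hat p=a\Big(\frac{6s+3\nu s^2}{\omega^2}+i\,\frac{6s^2+\nu s^3}{\omega}\Big)e^{i\omega s},\qquad|\hat p|\le\frac C\omega,\qquad|\hat p'|\le10as^2+\frac C\omega .
\]
We define $u^0$ by $u^0_x=\mathrm{Re}(\hat we^{ikx})$, and
\[
p^0:=4as^3+2\vartheta(3+s)+\mathrm{Re}(\hat pe^{ikx}).
\]
For large $n$ we have $\vartheta\le\partial_sp^0\le25a$. In particular $0<\eps\dot p^0\le100a/\omega^2\le\vartheta$. The resolved stress is
\[
S^0=1-\frac\vartheta2(3+s)-as^3\big(1-\cos(kx+\omega s)\big)+O(1/\omega),
\]
so that \eqref{ref1} holds. If $p^0(\cdot,x)$ increases by $\eta/4$, then $s$ increases by at least $\eta/(100a)\ge2\pi/\omega$. The cosine then attains the value $1$, and \eqref{ref2} follows.

The initial values $u^0(0)=\dot u^0(0)=0$, $p^0(0)=6\vartheta$ satisfy \eqref{data}. On the other hand,
\begin{equation}\label{far1}
\langle p^0(T_0)\rangle\ge4a .
\end{equation}

\subsection{The case $\eta\log(1/\eps)\ge c$: travelling spikes}\label{ss:spike}
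Define a symmetric operator $\mathbb J$ on $L^2(\T)$ by
\[
\mathbb J1=0,\qquad\mathbb J\cos kx=\sin kx,\qquad\mathbb J\sin kx=\cos kx\qquad(k\ge1).
\]
It is the composition of the reflection $x\mapsto-x$ with the periodic Hilbert transform. By the theorem of M.~Riesz \cite{Zyg}, its norm on $L^q$ is at most $Cq$ for $q\ge2$. We take $U=W=\{0\}$, $Y=L^2(\T)$, $\chi=0$ and $B=(2I+\mathbb J)^{1/2}$. Then $\A=2I+\mathbb J\ge I$, so \ref{A1} and \ref{A2} hold.

Let $a:=c/(8\pi)$, $\ell(t):=1-a+2t$ and $g:=B^{-1}\ell$. The function $\bar p(t)=\max\{0,t-a/2\}$ solves \eqref{ris}, and so $\bar\sigma=g-B\bar p$ is an elastoplastic evolution. Set
\[
T_0:=1,\qquad\kappa:=\frac\eta{8\pi},\qquad\lambda:=1-e^{-a/(2\kappa)},\qquad\vartheta:=\eta+2\sqrt\eps .
\]
The assumption $\eta\log(1/\eps)\ge c$ gives $1-\lambda\ge\sqrt\eps$. We define
\[
p^0(t,x):=\vartheta+t+2\kappa\sum_{k\ge1}\frac{\lambda^k}k\sin k\Big(\frac t\kappa-x\Big).
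\]
The series is bounded by $\pi/2$, and so $|p^0-\vartheta-t|\le\eta/8$. The derivative $\dot p^0$ is the Poisson kernel, whence $0<\eps\dot p^0\le2\eps/(1-\lambda)\le\vartheta$. Since $\mathbb J\sin k(s-x)=-\cos k(s+x)$, we obtain
\[
S^0=\ell-\A p^0=1-a-2(p^0-t)+2\kappa\log\frac1{|1-\lambda e^{i(t/\kappa+x)}|}.
\]
The last term takes values in $[-2\kappa\log2,a]$, and for each $x$ it equals $a$ once in every period $2\pi\kappa$. In one period the increasing function $p^0(\cdot,x)$ gains exactly $2\pi\kappa=\eta/4$. Thus \eqref{ref} holds for large $n$.

Since $p^0(0)\to0$ uniformly, \eqref{data} is satisfied. On the other hand,
\begin{equation}\label{far2}
\langle p^0(1)-\bar p(1)\rangle\ge a/2 .
\end{equation}

\subsection{Construction of the landscape}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Fix a large $n$ and take the reference motion of Section~\ref{ss:wave} or \ref{ss:spike}. Its stress reaches the upper threshold often enough. To create the lower barriers we insert very short bursts of fast slip.

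Call a time interval \emph{long for $x$} if $p^0(\cdot,x)$ increases on it by at least $\eta/4$. Since $\dot p^0$ is bounded, there is a finite set $\Lambda\subset[0,T_0]$ which meets every interval that is long for some $x$. Let $\beta\in C^\infty([0,T_0];[0,1])$ be equal to $1$ on $\Lambda$, and set
\[
b(t,x):=\frac1\eps\int_0^t\beta(s)\big(1-2\vartheta+S^0(s,x)\big)\d s,\qquad p:=p^0+b .
\]
Then $\dot b\ge0$ and $\dot p>0$. Let $u$ solve the first equation of \eqref{main} with this $p$ and with the initial values of $u^0$, and let $S$ be the resolved stress.

For the bar, $b$ contains only the Fourier modes $0$ and $\pm k$, and $S-S^0$ is obtained from $b$ by solving a linear ordinary differential equation with zero initial values. In the second case $S-S^0=-\A b$, and $\A$ is bounded on every space $H^j(\T)$. In both cases $S$ is smooth, and $b$ and $S-S^0$ tend to zero uniformly as the measure of $\operatorname{supp}\beta$ tends to zero. We take this measure so small that
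\[
0\le b\le\eta/4,\qquad|S-S^0|\le\vartheta,
\]
and that every interval which is long for $x$ contains a time with $\beta=0$ and $S^0(\cdot,x)\ge1-4\vartheta$. The last property can be achieved by \eqref{ref2} and the uniform continuity of $S^0$.

We now define $\psi(x,\cdot)$ on $[p(0,x),p(T_0,x)]$ by
\[
\psi(x,p(t,x)):=S-\eps\dot p=(1-\beta)S^0-\beta(1-2\vartheta)+\big(S-S^0-\eps\dot p^0\big).
\]
The last bracket lies in $[-2\vartheta,\vartheta]$, so $|\psi|\le1$ by \eqref{ref1}. Since $\dot p$ is bounded away from zero, $\psi(x,\cdot)$ is Lipschitz uniformly in $x$. Any subinterval of length $\eta/2$ is traversed by $p(\cdot,x)$ during a time interval which is long for $x$. It therefore contains a point where $\psi\ge1-6\vartheta$ and a point where $\psi\le-1+3\vartheta$. On the two remaining half-lines we extend $\psi(x,\cdot)$ continuously by translates of $\cos(8\pi z/\eta)$. The result is an $(\eta,6\vartheta)$-landscape.

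By construction and by uniqueness, $(u,p)$ coincides on $[0,T_0]$ with the solution of \eqref{main} for this landscape and for the initial values of the reference motion. These satisfy \eqref{data}. Since $p\ge p^0$, inequality \eqref{far1} or \eqref{far2}, together with \ref{A2}, bounds $|\sigma(T_0)-\bar\sigma(T_0)|_Y$ from below by a positive constant independent of $n$.
\end{proof}

\appendix
\section{Well-posedness of the dynamic problem}\label{app}

Fix the parameters, the landscape and the initial values. For a given $p\in C([0,T];L^2(X))$, the first equation of \eqref{main} is linear in $u$ and has a unique solution $u[p]$ with the regularity stated in \eqref{reg}. For $\rho>0$ see \cite[Chapter~XVIII, \S5]{DauL}; for $\rho=0$ it is an ordinary differential equation in $U$. Testing the equation for a difference with its time derivative, we get
\[
\|u[p_1](t)-u[p_2](t)\|_U^2\le\frac C\eps\int_0^t\|p_1-p_2\|_2^2 .
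\]
Since $\psi$ is Lipschitz in its second variable, the map
\[
p\longmapsto p_0+\frac1\eps\int_0^{\,\cdot}\Big(B^*\big(Eu[p]-Bp+g\big)-\psi(\cdot,p)\Big),
\]
where $p_0$ is the initial slip, is a contraction for the norm $\max_te^{-Lt}\|p(t)\|_2$ when $L$ is large. Its fixed point gives the unique solution of \eqref{main}.

\begin{thebibliography}{99}

\bibitem{ACJ} {\sc R.~Abeyaratne, C.~Chu and R.~D.~James}, {\em Kinetics of materials with wiggly energies: theory and application to the evolution of twinning microstructures in a Cu-Al-Ni shape memory alloy}, Phil. Mag. A, 73 (1996), pp.~457--497.

\bibitem{Acq} {\sc P.~Acquistapace}, {\em On BMO regularity for linear elliptic systems}, Ann. Mat. Pura Appl., 161 (1992), pp.~231--269.

\bibitem{ARS} {\sc V.~Agostiniani, R.~Rossi and G.~Savar\'e}, {\em Singularly perturbed gradient flows and evolution of critical points in infinite dimensions}, preprint arXiv:2603.17458 (2026).

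\bibitem{BCDD} {\sc \'E.~Beno\^it, J.-L.~Callot, F.~Diener and M.~Diener}, {\em Chasse au canard}, Collect. Math., 32 (1981), pp.~37--119.

\bibitem{DDM} {\sc G.~Dal Maso, A.~DeSimone and M.~G.~Mora}, {\em Quasistatic evolution problems for linearly elastic--perfectly plastic materials}, Arch. Ration. Mech. Anal., 180 (2006), pp.~237--291.

\bibitem{DMS} {\sc G.~Dal Maso and R.~Scala}, {\em Quasistatic evolution in perfect plasticity as limit of dynamic processes}, J. Dynam. Differential Equations, 26 (2014), pp.~915--954.

\bibitem{DauL} {\sc R.~Dautray and J.-L.~Lions}, {\em Mathematical Analysis and Numerical Methods for Science and Technology}, Vol.~5, Springer, 1992.

\bibitem{DFM} {\sc P.~Dondl, T.~Frenzel and A.~Mielke}, {\em A gradient system with a wiggly energy and relaxed EDP-convergence}, ESAIM Control Optim. Calc. Var., 25 (2019), art.~68.

\bibitem{DuvL} {\sc G.~Duvaut and J.-L.~Lions}, {\em Inequalities in Mechanics and Physics}, Springer, 1976.

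\bibitem{FH} {\sc W.~M.~Feldman and Z.~Huang}, {\em Homogenization of a vertical oscillating Neumann condition}, preprint (2025).

\bibitem{Fis} {\sc D.~S.~Fisher}, {\em Sliding charge-density waves as a dynamic critical phenomenon}, Phys. Rev. B, 31 (1985), pp.~1396--1427.

\bibitem{GDS} {\sc P.~Gidoni and A.~DeSimone}, {\em On the genesis of directional friction through bristle-like mediating elements}, ESAIM Control Optim. Calc. Var., 23 (2017), pp.~1023--1046.

\bibitem{GR} {\sc P.~Gidoni and F.~Riva}, {\em A vanishing inertia analysis for finite dimensional rate-independent systems with nonautonomous dissipation and an application to soft crawlers}, Calc. Var. Partial Differential Equations, 60 (2021), art.~191.

\bibitem{Joh} {\sc C.~Johnson}, {\em Existence theorems for plasticity problems}, J. Math. Pures Appl., 55 (1976), pp.~431--444.

\bibitem{KCO} {\sc M.~Koslowski, A.~M.~Cuiti\~no and M.~Ortiz}, {\em A phase-field theory of dislocation dynamics, strain hardening and hysteresis in ductile single crystals}, J. Mech. Phys. Solids, 50 (2002), pp.~2597--2635.

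\bibitem{Men} {\sc G.~Menon}, {\em Gradient systems with wiggly energies and related averaging problems}, Arch. Ration. Mech. Anal., 162 (2002), pp.~193--246.

\bibitem{Mie} {\sc A.~Mielke}, {\em Emergence of rate-independent dissipation from viscous systems with wiggly energies}, Contin. Mech. Thermodyn., 24 (2012), pp.~591--606.

\bibitem{MPM} {\sc A.~Mielke, A.~Petrov and J.~A.~C.~Martins}, {\em Convergence of solutions of kinetic variational inequalities in the rate-independent quasi-static limit}, J. Math. Anal. Appl., 348 (2008), pp.~1012--1020.

\bibitem{MR} {\sc A.~Mielke and T.~Roub\'i\v cek}, {\em Rate-Independent Systems: Theory and Application}, Springer, 2015.

\bibitem{MT} {\sc A.~Mielke and L.~Truskinovsky}, {\em From discrete visco-elasticity to continuum rate-independent plasticity: rigorous results}, Arch. Ration. Mech. Anal., 203 (2012), pp.~577--619.

\bibitem{Pra} {\sc L.~Prandtl}, {\em Ein Gedankenmodell zur kinetischen Theorie der festen K\"orper}, Z. Angew. Math. Mech., 8 (1928), pp.~85--106.

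\bibitem{PT} {\sc G.~Puglisi and L.~Truskinovsky}, {\em Thermodynamics of rate-independent plasticity}, J. Mech. Phys. Solids, 53 (2005), pp.~655--679.

\bibitem{RSS} {\sc F.~Riva, G.~Scilla and F.~Solombrino}, {\em Inertial Balanced Viscosity (IBV) solutions to infinite-dimensional rate-independent systems}, arXiv preprint (June 2023).

\bibitem{SS} {\sc G.~Scilla and F.~Solombrino}, {\em A variational approach to the quasistatic limit of viscous dynamic evolutions in finite dimension}, J. Differential Equations, 267 (2019), pp.~6216--6264.

\bibitem{Ste} {\sc E.~M.~Stein}, {\em Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Suq} {\sc P.-M.~Suquet}, {\em Sur les \'equations de la plasticit\'e: existence et r\'egularit\'e des solutions}, J. M\'ecanique, 20 (1981), pp.~3--39.

\bibitem{Zyg} {\sc A.~Zygmund}, {\em Trigonometric Series}, second edition, Cambridge University Press, 1959.

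\end{thebibliography}

\end{document}
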